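\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\down}{{\bigtriangledown}}
\newcommand{\comp}{{\rm comp}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Maximum Matchings and Maximal Triangles in $\Theta_6$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $\Theta_6$-graph, two points are adjacent if some equilateral triangle with a horizontal side contains them and no other point.
Biedl, Biniaz, Irvine, Jain, Kindermann and Lubiw (2019) proved that such a graph on $n$ points has a matching of size at least $(3n-8)/7$.
We give a short proof whose only outside ingredient is the Tutte-Berge formula.
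It is a double count: $k\ge1$ points leave at most $4k+2$ maximal triangles free, and every other point lies in at least three of them.
The proof uses no planar graphs, and it gives the slightly better bound $(3n-2)/7$ for $n\ge 2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dillencourt~\cite{Dillencourt} showed that a Delaunay triangulation has a matching that misses at most one vertex.
It is natural to ask what remains of this when the empty disks that define the edges are replaced by other shapes.
Here the shapes are the equilateral triangles with a horizontal side, pointing up or down.
The \emph{$\Theta_6$-graph} $G(P)$ of a finite point set $P$ has vertex set $P$, and it joins $p$ and $q$ if some closed triangle of this kind meets $P$ exactly in $\{p,q\}$.
As in~\cite{Babu,Biedl}, point sets are in \emph{general position}: no two points lie on a line at angle $0^\circ$, $60^\circ$ or $120^\circ$.

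\begin{conjecture}[Babu et al.~\cite{Babu}]\label{conj:matching}
A $\Theta_6$-graph on $n$ points always contains $\lfloor n/2\rfloor$ disjoint edges.
\end{conjecture}

The best result toward this conjecture that we know of is the main theorem of Biedl et al.~\cite{Biedl}, which guarantees a matching of size $(3n-8)/7$.
We give a simpler proof of their theorem, in a slightly stronger form. (For $n\le 1$ their bound is negative.)

\begin{theorem}\label{thm:main}
For every set $P$ of $n\ge 2$ points, $G(P)$ has a matching with at least $(3n-2)/7$ edges.
\end{theorem}

The proof is in Section~\ref{sec:matching}.
By the Tutte-Berge formula, the task is to bound the number of components that remain when a nonempty set $S$ of vertices is deleted.
We look at the maximal triangles that have no point of $S$ inside.
There are at most $4|S|+2$ of them, each meets at most one component, and each component meets at least three.
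In Section~\ref{sec:blocking} we read off a bound on blocking sets from the same count.

\subsection{Background}

\para{Matchings in $\Theta_6$-graphs.}
The edges that come from one orientation of the triangle form a plane graph, the TD-Delaunay graph.
Bonichon et al.~\cite{Bonichon} showed that the union of these two plane graphs is the $\Theta_6$-graph as classically defined by cones.
Babu et al.~\cite{Babu} found a matching of size about $n/3$ in each of the two.

Biedl et al.~\cite{Biedl} use both graphs at once.
They surround $P$ by six new points, complete both graphs to triangulations, and sort the faces of the subgraphs induced by $S$ and the new points according to a generalized degree.
A lemma of Dillencourt places different components in different faces, and Euler's formula bounds the degrees.
Their key step (Lemma~4 in~\cite{Biedl}) says that a component cannot lie in a face of degree 3 in both graphs.
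It rests on a path lemma from~\cite{Babu} and on the theorem that the two graphs share a minimum spanning tree.

We keep their use of the Tutte-Berge formula and their idea that every component gains one unit in one of the two orientations. Lemma~\ref{lem:three} below is the counterpart of their key step.
What changes is the object being counted.
Maximal triangles depend on $S$ alone, and the extra unit can be seen from a single nearest neighbor.
This removes the need for planarity, triangulations, surrounding points, face degrees, Dillencourt's lemma and spanning trees.
The path lemma remains, and we include its proof.
For ordinary Delaunay triangulations, a short proof of Dillencourt's theorem was given by Biniaz~\cite{Biniaz}; it counts angles in a triangulation.

\para{Maximal empty triangles.}
We describe triangles by three coordinates, following the correspondence with orthogonal surfaces in~\cite{Bonichon}.
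The count in Lemma~\ref{lem:count} is known in other language.
It is the number of inner faces of a TD-Delaunay triangulation with three vertices added at infinity.
It is also the number of maximal empty orthants, or local upper bounds, in optimization with three criteria~\cite{DK,KLV}, where our supports are called defining points.
We prove it directly.

\subsection{Preliminaries}

\para{Notation.}
Fix a set $P$ of $n$ points and write $G=G(P)$.
For a point $x$ of the plane, let $x_1,x_2,x_3$ be its inner products with the unit vectors at angles $210^\circ$, $330^\circ$ and $90^\circ$.
Then $x_3$ is the height of $x$, and
\[ x_1+x_2+x_3=0. \]
General position says that any two points of $P$ differ in all three coordinates.
A \emph{down-triangle} is a nonempty open set of the form
\[ \down(a)=\down(a_1,a_2,a_3)=\{x : x_1<a_1,\ x_2<a_2,\ x_3<a_3\},\qquad a_i\in\mathbb{R}\cup\{\infty\}. \]
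We allow sides at infinity, so this may be a wedge, a half-plane or the whole plane.
Since $a_i$ is the supremum of $x_i$ on $\down(a)$, we have $\down(a)\subseteq\down(b)$ if and only if $a_i\le b_i$ for all $i$.
An \emph{up-triangle} is the image of a down-triangle under $x\mapsto -x$.
From now on a \emph{triangle} is one of these open sets, unless we call it closed.
Permuting the coordinates preserves each of the two kinds, and $x\mapsto -x$ exchanges them.

\para{A property of $\Theta_6$-graphs.}
The definition of the edges enters the proof of Theorem~\ref{thm:main} only through the path lemma.

\begin{lemma}[Babu et al.~\cite{Babu}]\label{lem:path}
Any two points of $P$ in a triangle $T$ are joined by a path of $G$ whose vertices all lie in $T$.
\end{lemma}

\begin{proof}
By symmetry, let $T$ be a down-triangle.
Suppose the claim fails, and choose a failing pair $p,q$ that minimizes $\sigma(p,q)=\sum_i\max(p_i,q_i)$.
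Since $p$ and $q$ are not adjacent, the closed triangle $\{x : x_i\le\max(p_i,q_i)\text{ for all }i\}\subseteq T$ contains a third point $r\in P$.
By general position, $r_i<\max(p_i,q_i)$ for all $i$.
Each of $p,q$ exceeds the other in some coordinate, so $\sigma(p,r)$ and $\sigma(r,q)$ are both less than $\sigma(p,q)$.
Hence $r$ is joined within $T$ to both $p$ and $q$, a contradiction.
\end{proof}

\para{The Tutte-Berge Matching Theorem.}
For a graph $H$, let $\comp(H)$ be the number of its components, and let $\odd(H)$ be the number of those that have odd order.

\begin{theorem}[Tutte-Berge formula~\cite{Berge}]\label{thm:TB}
A maximum matching of a finite graph $H$ misses exactly $\max_{S\subseteq V(H)}\bigl(\odd(H\setminus S)-|S|\bigr)$ vertices.
\end{theorem}

\section{Bounding the Size of a Matching}\label{sec:matching}

Fix a nonempty set $S\subseteq P$.
Call a triangle \emph{free} if it contains no point of $S$; it may contain other points of $P$.
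A free triangle is \emph{maximal} if no other free triangle of the same orientation contains it.
A \emph{support} of side $i$ of $\down(a)$ is a point $s\in S$ with $s_i=a_i$ and $s_j<a_j$ for both $j\ne i$.

A finite side of a free triangle can be pushed outward, keeping the triangle free, exactly when it has no support.
Thus a free triangle is maximal if and only if all its finite sides have supports.
Every free triangle lies in a maximal one: push its sides out one after another, each until it gains a support or reaches infinity.

\begin{lemma}\label{lem:count}
There are at most $2|S|+1$ maximal triangles of each orientation.
\end{lemma}

\begin{proof}
By symmetry, consider down-triangles.
A maximal $\down(a)$ is determined by $(a_1,a_2)$, since two down-triangles that agree in these values are nested.
So at most one has $a_1=a_2=\infty$.
In every other one, side 1 or side 2 has a support.
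Let $s$ be the highest support of these two sides, and label the triangle $(s,i)$, where $i\in\{1,2\}$ is the side that $s$ supports.

There are $2|S|$ labels, so it suffices to show that the label determines $(a_1,a_2)$.
Say $i=1$; the case $i=2$ is symmetric. Then $a_1=s_1$, and we claim that
\[ a_2=\min\{t_2 : t\in S,\ t_1<s_1,\ t_3<s_3\},\qquad\text{where }\min\emptyset=\infty. \]
Indeed, each such $t$ has $t_1<a_1$ and $t_3<a_3$, so $t_2\ge a_2$ because the triangle is free.
If $a_2$ is finite, then the support of side 2 is lower than $s$, so it is such a point $t$, and it has $t_2=a_2$.
\end{proof}

A point of $P\setminus S$ lies in a small free triangle of each orientation, and hence in a maximal triangle of each orientation.
Its nearest neighbor in $S$ provides one more.

\begin{lemma}\label{lem:three}
Every point $q\in P\setminus S$ lies in at least three maximal triangles.
\end{lemma}

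\begin{proof}
Take $q$ as the origin, and choose $s\in S$ that minimizes $\|s\|=\max_i|s_i|$.
After permuting the coordinates and possibly applying $x\mapsto-x$, we may assume that $s_3=-\|s\|$.
Then $s_1+s_2=\|s\|$.
Both terms are nonzero and at most $\|s\|$, so both are positive.

The closed triangle $\{x : x_1\le s_1,\ x_2\le s_2,\ x_3\le 0\}$ has $s$ as its bottom corner and $q$ on its top side.
It contains no other point $t\in S$.
For such a point would satisfy all three inequalities strictly, by general position, and then $t_1+t_2+t_3=0$ would give
\[ -s_2<t_1<s_1,\qquad -s_1<t_2<s_2,\qquad s_3<t_3<0, \]
so that $\|t\|<\|s\|$.
Therefore, for small $\eps>0$, the only point of $S$ in $\down(s_1+\eps,s_2+\eps,\eps)$ is $s$.
It follows that
\[ \down(s_1+\eps,\,s_2,\,\eps)\qquad\text{and}\qquad\down(s_1,\,s_2+\eps,\,\eps) \]
are free, and both contain $q$.
Extend each to a maximal down-triangle.
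The two results differ, because a down-triangle that contains both contains $\down(s_1+\eps,s_2+\eps,\eps)$, and hence $s$.
A maximal up-triangle containing $q$ is the third.
\end{proof}

\begin{lemma}\label{lem:comp}
For every nonempty $S\subseteq P$, we have $3\,\comp(G\setminus S)\le 4|S|+2$.
\end{lemma}

\begin{proof}
Pick one vertex from each component of $G\setminus S$.
Each of them lies in at least three maximal triangles by Lemma~\ref{lem:three}.
No free triangle contains two of them by Lemma~\ref{lem:path}.
There are at most $4|S|+2$ maximal triangles by Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\odd(G\setminus S)-|S|\le (n+4)/7$ for all $S\subseteq P$.
If $S\neq\emptyset$, put $c=\comp(G\setminus S)\ge\odd(G\setminus S)$.
Lemma~\ref{lem:comp} and $c+|S|\le n$ give
\[ 7(c-|S|)=2(3c-4|S|)+(c+|S|)\le 4+n. \]
For $S=\emptyset$, note that $G$ is connected, by Lemma~\ref{lem:path} applied to the whole plane.
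So $\odd(G)=n\bmod 2$, which is at most $(n+4)/7$ when $n\ge2$.
By Theorem~\ref{thm:TB}, a maximum matching has at least $\frac12\bigl(n-\frac{n+4}{7}\bigr)=\frac{3n-2}{7}$ edges.
\end{proof}

\para{Remark.}
The number three in Lemma~\ref{lem:three} cannot be raised.
If $S=\{s\}$, then the maximal triangles are the six half-planes $x_i<s_i$ and $x_i>s_i$, and every other point of $P$ lies in exactly three of them.

\section{Bounding the Size of a Blocking Set}\label{sec:blocking}

A finite set $B$ \emph{blocks} $G(P)$ if every closed equilateral triangle with a horizontal side that contains exactly two points of $P$ has a point of $B$ in its interior.
Biedl et al.~\cite{Biedl} derive $|B|\ge 3n/4-2$ from their matching bound.
Lemma~\ref{lem:comp} gives a bound without passing through matchings.

\begin{corollary}
If $B$ blocks a $\Theta_6$-graph on $n\ge2$ points, then $|B|\ge(3n-2)/4$.
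\end{corollary}

\begin{proof}
The graph $G(P)$ has an edge, so $B\ne\emptyset$.
For each pair of points, only the smallest closed triangle of each orientation that contains the pair matters for blocking.
These triangles are finite in number, so we may perturb $B$ until it is disjoint from $P$ and $P\cup B$ is in general position.
Then $G(P\cup B)\setminus B$ consists of $n$ isolated vertices, and Lemma~\ref{lem:comp} yields $3n\le4|B|+2$.
\end{proof}

\section{Conclusions and Open Problems}

Counting incidences between components and maximal triangles proves the matching bound of Biedl et al., with a better additive constant.
The factor $3/7$ is unchanged, and we do not settle Conjecture~\ref{conj:matching}.
To settle it along these lines, one would need to charge four maximal triangles to each component, up to a total shortfall of two.
By the remark in Section~\ref{sec:matching}, such a charging cannot simply give each component four triangles that meet it.

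\begin{thebibliography}{9}

\bibitem{Babu}
J.~Babu, A.~Biniaz, A.~Maheshwari, and M.~Smid.
Fixed-orientation equilateral triangle matching of point sets.
\emph{Theoretical Computer Science}, 555:55--70, 2014. arXiv:1211.2734.

\bibitem{Berge}
C.~Berge.
Sur le couplage maximum d'un graphe.
\emph{Comptes Rendus de l'Acad\'emie des Sciences, Paris}, 247:258--259, 1958.

\bibitem{Biedl}
T.~Biedl, A.~Biniaz, V.~Irvine, K.~Jain, P.~Kindermann, and A.~Lubiw.
Maximum matchings and minimum blocking sets in $\Theta_6$-graphs.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2019)}, LNCS 11789, pages 258--270, 2019. arXiv:1901.01476 (whose numbering we use).

\bibitem{Biniaz}
A.~Biniaz.
A short proof of the toughness of Delaunay triangulations.
\emph{Journal of Computational Geometry}, 12, 2021. arXiv:1907.01617.

\bibitem{Bonichon}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas.
Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces.
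In \emph{Graph-Theoretic Concepts in Computer Science (WG 2010)}, LNCS 6410, pages 266--278, 2010.

\bibitem{DK}
K.~D\"achert and K.~Klamroth.
A linear bound on the number of scalarizations needed to solve discrete tricriteria optimization problems.
\emph{Journal of Global Optimization}, 61:643--676, 2015. arXiv:1305.5266.

\bibitem{Dillencourt}
M.~B. Dillencourt.
Toughness and Delaunay triangulations.
\emph{Discrete \& Computational Geometry}, 5:575--601, 1990.

\bibitem{KLV}
K.~Klamroth, R.~Lacour, and D.~Vanderpooten.
On the representation of the search region in multi-objective optimization.
\emph{European Journal of Operational Research}, 245:767--778, 2015. arXiv:1502.06111.

\end{thebibliography}

\end{document}
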